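\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fn{\mathfrak n}
\def\fz{\mathfrak z}
\def\la{\lambda}
\def\om{\omega}
\def\eps{\varepsilon}
\def\lan{\langle}
\def\ran{\rangle}
\def\inv{^{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\title[The Riemann--Lebesgue lemma for sub-Laplacians]{The Riemann--Lebesgue lemma\\ and the Schwartz correspondence\\ for sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

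\begin{document}

\begin{abstract}
If $L$ is a sub-Laplacian on a connected Lie group $G$ of polynomial growth, every bounded Borel function $F$ on $[0,\infty)$ defines a convolution operator $F(L)$. Martini, Ricci and Tolomeo asked whether $F$ must be continuous when the kernel of $F(L)$ is integrable, and Schwartz when the kernel is Schwartz. They proved this for abelian groups, for the plane motion group and for homogeneous sub-Laplacians on stratified groups.

We show that the answer is negative in general, and we find the exact obstruction when $G$ is noncompact and locally isomorphic to a compact extension of a nilpotent group. For such $G$ the first property holds for all sub-Laplacians if and only if $G$ has no discrete series. If $G$ is also solvable, the same condition characterizes the second property. In particular, both hold for every sub-Laplacian on a simply connected nilpotent group.

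On an arbitrary noncompact group of polynomial growth, we prove that a continuous $F$ with Schwartz kernel is smooth off a discrete set, and that it is Schwartz if $L$ is a generic Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group of polynomial growth and $L=-\sum_jX_j^2$ a sub-Laplacian on it. This means that the $X_j$ are left-invariant vector fields which generate the Lie algebra $\fg$. When they span $\fg$, we call $L$ a {\it Laplacian}.

For a bounded Borel function $F$ on $\bR_+=[0,\infty)$, let $\cK F$ be the convolution kernel of $F(L)$. There is a Radon measure $\sigma$ on $\bR_+$, the Plancherel measure of $L$, such that $\|\cK F\|_2=\|F\|_{L^2(\sigma)}$. By Hulanicki's theorem, $\cK$ maps $\cS(\bR_+)$, the space of restrictions of Schwartz functions on the line, continuously into $\cS(G)$; see \cite{Hul} and \cite[Prop.~4.2.1]{Mar}. In these respects $\cK$ behaves like an inverse Fourier transform.

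Martini, Ricci and Tolomeo \cite{MRT} raised the problem of the opposite implications. Their statements (C), (B) and (A) are, in this order:
\begin{enumerate}
\item[(RL)] if $\cK F\in L^1(G)$, then $F$ coincides $\sigma$-a.e.\ with a function in $C_0(\bR_+)$;
\item[(S)] if $\cK F\in\cS(G)$, then $F$ coincides $\sigma$-a.e.\ with a function in $\cS(\bR_+)$;
\item[(S$'$)] if $\cK F\in\cS(G)$ and $F$ is continuous, then $F\in\cS(\bR_+)$.
\end{enumerate}
We refer to (RL) as the {\it Riemann--Lebesgue lemma} and to (S) as the {\it Schwartz correspondence} for $L$. Together, (RL) and (S$'$) imply (S).

In \cite{MRT} property (RL) is proved for homogeneous sub-Laplacians on stratified groups, for abelian groups and for the plane motion group $SE(2)$. Property (S$'$) is proved there for groups with a quotient isomorphic to $\bR$ or $SE(2)$, among which are all noncompact solvable groups of polynomial growth. Calzi \cite{C1,C2} has studied the same questions for other operators on abelian groups and for commuting homogeneous systems on stratified groups of step two. To our knowledge, (RL) and (S) have remained open even for general sub-Laplacians on nilpotent groups. The difficulty is that a Borel function is only determined up to $\sigma$-null sets, so that one cannot pass to a quotient of $G$.

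Some restriction on $G$ is needed. Let $G=\bR^2\times(\bR/2\pi\bZ)$ be the Heisenberg group with compact center, with its standard sub-Laplacian. On functions of the form $u(x,y)e^{imt}$, the operator $L$ is the Euclidean Laplacian if $m=0$, and it has the eigenvalues $|m|(2j+1)$, $j\ge0$, otherwise. The characteristic function of $\{1\}$ therefore has the Schwartz kernel $c\,e^{-(x^2+y^2)/4}\cos t$, and both (RL) and (S) fail.

Our main result says that, in a large class of groups, this is the only possible obstruction. We say that $G$ is {\it of algebraic type} if it is locally isomorphic to a connected Lie group whose nilradical is cocompact. Examples are all connected nilpotent groups, the Euclidean, complex and Heisenberg motion groups, and their coverings. We say that $G$ {\it has discrete series} if $L^2(G)$ contains an irreducible subrepresentation. On compact groups the spectrum of $L$ is discrete and (RL) presents no problem, so we leave them aside.

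\begin{theorem}\label{main}
Let $G$ be a noncompact group of algebraic type.
\begin{enumerate}[\rm(a)]
\item Property {\rm(RL)} holds for every sub-Laplacian on $G$ if and only if $G$ has no discrete series.
\item In all cases, each sub-Laplacian $L$ has a closed discrete set $\Lambda_L$ of eigenvalues with the following property: if $\cK F\in L^1(G)$, there is $F_0\in C_0(\bR_+)$ such that $F=F_0$ $\sigma$-a.e.\ outside $\Lambda_L$.
\end{enumerate}
\end{theorem}

The second result concerns all noncompact groups. Each of them has a quotient $V\rtimes K$, where $V\ne\{0\}$ is a vector group and $K$ is compact. We call $L$ {\it split} if, on some such quotient, it can be written with vector fields each of which lies either in $V$ or in $\fk$. On $\bR$ and on $SE(2)$ all sub-Laplacians are split, for a suitable choice of $K$ \cite[Sect.~3]{MRT}.

\begin{theorem}\label{smooth}
Let $L$ be a sub-Laplacian on a noncompact connected Lie group $G$ of polynomial growth.
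\begin{enumerate}[\rm(a)]
\item There is a closed discrete subset $E$ of $\bR_+$, with $0\notin E$, such that every continuous $F$ with $\cK F\in\cS(G)$ is locally H\"older on $\bR_+$ and smooth on $\bR_+\setminus E$.
\item If $L$ is split, {\rm(S$'$)} holds.
\item If $L$ is a Laplacian, then $E$ is finite and every such $F$ agrees with a Schwartz function near infinity. Moreover, there is an operator $\Delta=-\sum_iZ_i^2$, with $Z_i\in\fg$ independent of $L$, such that {\rm(S$'$)} holds for $L+\beta\Delta$ for all but finitely many $\beta\ge0$.
\end{enumerate}
\end{theorem}

The consequences for (S) are drawn in Theorem \ref{correspondence}. Two points are not settled here. Our characterization of (RL) does not cover groups which are not of algebraic type, such as the Mautner group. We also do not know whether (S$'$) can actually fail on a noncompact group.

The approach has some resemblance to the work of Astengo, Di Blasio and Ricci on the Schwartz correspondence for the strong Gelfand pair $(U_2\ltimes\bC^2,U_2)$ \cite{ADR2}; see \cite{ADR1} for the general setting. They take the Fourier transform along the normal subgroup and cut it into finite matrices according to $K$-types. The spherical transform then appears as the list of eigenvalues of these matrices along a half-line, and it is controlled through systems of Vandermonde type. A general sub-Laplacian does not preserve $K$-types, and we use finite clusters of its eigenvalues. The steps are the following:
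\begin{enumerate}[(i)]
\item we decompose $L^2(G)$ into representations induced from a cocompact nilpotent subgroup, whose traces are smooth along half-lines and segments (Section 3);
\item from the power sums of a cluster we obtain continuous curves $(\la(t),z(t))$ of joint eigenvalues of $L$ and $F(L)$, with $\la$ locally Lipschitz (Section 4);
\item curves along half-lines produce $F_0$, while any joint eigenvalue off the graph of $F_0$ must stay constant and gives rise to a projection in $C^*(G)$ (Section 5);
\item on a motion group we first prove smoothness of $F$ and then, by a second argument, bounds of polynomial growth (Section 6).
\end{enumerate}

We never need $\sigma$ to be absolutely continuous, and in general it is not; see Remark \ref{flat}.

\section{Notation and definitions}

From now on $G$ is a noncompact connected Lie group of polynomial growth. In particular, it is unimodular and amenable.

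\subsection{Sub-Laplacians in unitary representations}
Let $|x|$ be the Carnot--Carath\'eodory distance of $x$ from the identity. The space $\cS(G)$ consists of the smooth functions whose left-invariant derivatives all decay faster than any power of $|x|$.

For a unitary representation $\pi$ we set $\pi(f)=\int_Gf(x)\pi(x)\,dx$, and we denote by $L_\pi$ the self-adjoint closure of $d\pi(L)$. By amenability the right regular representation is faithful on $C^*(G)$. We use it to regard
$$
\cS(G)\subset L^1(G)\subset C^*(G)
$$
as algebras of operators on $L^2(G)$. Thus $\cK F\in L^1(G)$ means the same as $F(L)\in L^1(G)$, and similarly for $\cS(G)$. By Hulanicki's theorem, \cite[Sect.~1]{MRT} and density,
\begin{equation}\label{calculus}
\phi(L)\in C^*(G)\ ,\qquad \pi\big(\phi(L)\big)=\phi(L_\pi)\qquad\forall\,\phi\in C_0(\bR_+)\ .
\end{equation}

If $u$ is a unit vector with $L_\pi u=\la u$, then $\sum_j\|d\pi(X_j)u\|^2=\la$. Integration along horizontal curves gives
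\begin{equation}\label{displacement}
\|\pi(x)u-u\|\le|x|\sqrt\la\ .
\end{equation}

\begin{lemma}\label{ends}
Let $T\in C^*(G)$, and let $u_n$ be unit vectors with $L_{\pi_n}u_n=\la_nu_n$. If $\la_n\to0$, then $\lan\pi_n(T)u_n,u_n\ran$ tends to the value of $T$ in the trivial representation. If $\la_n\to\infty$, it tends to $0$.
\end{lemma}

\begin{proof}
By density we may take $T\in C_c^\infty(G)$. The first statement follows from \eqref{displacement}. The second holds because $\la_n\pi_n(T)u_n=\pi_n(TL)u_n$ is bounded.
\end{proof}

\subsection{The nilradical}
Let $N$ be the nilradical of $G$, a closed connected normal subgroup. The Lie algebra of $G/N$ is the sum of an abelian and a compact semisimple algebra, so that
$$
G/N\cong\bR^d\times U\ ,\qquad U\text{ compact}\ .
$$
For $s\in\bR^d$ we denote by $\chi_s$ the character $e^{is\cdot}$ of $\bR^d$, lifted to $G$.

The maximal compact subgroup $Z$ of $N$ is a torus, central in $G$, and $N/Z$ is simply connected. We have $N\ne Z$. Otherwise the radical of $\fg$ would have central derived algebra, so it would be nilpotent and equal to $\fz$, and $G$ would be compact.

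\begin{lemma}\label{structure}\quad
\begin{enumerate}[\rm(i)]
\item $G$ has a quotient $V\rtimes K$, where $V\neq\{0\}$ is a Euclidean space and $K$ is a compact connected group acting orthogonally.
\item If $G$ is of algebraic type, it has a central subgroup $\Gamma\cong\bZ^d$ which projects onto a lattice in $\bR^d$. The subgroup $H=N\times\Gamma$ is closed, normal and cocompact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $d>0$, then $\bR$ is a quotient of $G$. If $d=0$, let $V$ be the abelianization of $N/Z$. The corresponding quotient of $G$ is an extension of $U$ by $V$, and it splits \cite[Ch.~III, Thm.~2.3]{Ho}.

(ii) In the universal covering of $G$, the product of the center and the nilradical is cocompact by hypothesis. The same is then true in $G$. Choose $d$ central elements whose projections form a basis of $\bR^d$.
\end{proof}

\section{Induced representations and their traces}

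In this section and in Section 5, $G$ is of algebraic type.

\subsection{Decomposition of $L^2(G)$}
We regard $\widehat Z$ as a lattice in $\fz^*$. For $m\in\widehat Z$, let $P_m$ be the projection of $L^2(G)$ onto the functions of $Z$-type $m$. It is convolution with a measure on $Z$. We set
$$
\fn_m^*=\{\ell\in\fn^*:\ell_{|_\fz}=m\}\ ,\qquad \Xi_m=\fn_m^*\times\bR^d\ ,
$$
and give $\Xi_m$ its Lebesgue measure. For $\ell\in\fn_m^*$, let $O_\ell$ be its coadjoint $N$-orbit and $\rho_\ell$ the associated irreducible representation of $N$, extended trivially to $\Gamma$. The irreducible representations of $H$ are the $\rho_\ell\otimes\chi_s$. We put
$$
\pi_\om=\Ind_H^G(\rho_\ell\otimes\chi_s)\cong\pi_{(\ell,0)}\otimes\chi_s\ ,\qquad\om=(\ell,s)\in\Xi_m\ .
$$

By Kirillov's Plancherel formula and induction in stages, the representation of $G$ on $P_mL^2(G)$ is quasi-equivalent to $\int^\oplus_{\Xi_m}\pi_\om\,d\om$. Quasi-equivalence respects Borel functional calculus, which in a direct integral is computed fiberwise. Hence, as in \cite[Sect.~5]{MRT},
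\begin{equation}\label{ae}
F(L)\in C^*(G)\quad\Longrightarrow\quad\pi_\om\big(F(L)\big)=F(L_{\pi_\om})\ \text{ for a.e. }\om\in\Xi_m\ .
\end{equation}

\begin{lemma}\label{traces}
For $f\in\cS(G)$, all the operators $\pi_\om(f)$ are of trace class. There are nonempty Zariski open sets $\Omega_m\subset\fn_m^*$, independent of $f$, with the following properties:
\begin{enumerate}[\rm(i)]
\item $\tr\pi_\om(f)$ is a smooth function on $\Omega_m\times\bR^d$;
\item $\Omega_0$ is a cone, and $\tr\pi_{(t\ell,s)}(f)\to0$ as $t\to+\infty$, for $0\ne\ell\in\Omega_0$ and $s\in\bR^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is cocompact, its word length is comparable with that of $G$. Therefore $h\mapsto f(xhy\inv)$ is a Schwartz function on $H$, depending smoothly on $x,y\in G$. It follows that $\pi_\om(f)$ is an integral operator on the compact manifold $G/H$, whose kernel is smooth with values in the trace class. So it is of trace class, and Kirillov's character formula gives
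\begin{equation}\label{trace}
\tr\pi_{(\ell,s)}(f)=\int_{G/H}\sum_{\gamma\in\Gamma}\chi_s(\gamma)\int_{O_\ell}\widehat{f_{x,\gamma}}\,d\nu_\ell\;dx\ .
\end{equation}
Here $f_{x,\gamma}(Y)=f\big(x\gamma\exp(Y)x\inv\big)$, the Fourier transform is taken on $\fn/\ker(\exp)$, the point $x$ ranges over a bounded set of representatives, and $\nu_\ell$ is the Liouville measure.

We use Pukanszky's parametrization of the orbits; see \cite[Sects.~3.1, 4.3]{CG} and \cite{P}. A Jordan--H\"older basis divides $\fn^*$ into finitely many invariant cones, the layers. They are ordered in such a way that the union of any initial segment is Zariski open. On each layer one has
$$
\int_{O_\ell}g\,d\nu_\ell=c\,|{\rm Pf}(\ell)|\inv\int_{\bR^{2e}}g\big(R(\ell,y)\big)\,dy\ .
$$
In this formula ${\rm Pf}$ is a polynomial without zeros on the layer. The map $R$ is polynomial in $y$ and rational nonsingular in $\ell$, and $2e$ of its coordinates are those of $y$.

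Let $\Omega_m$ be the intersection of $\fn_m^*$ with the first layer that meets it. Since $|R(\ell,y)|\ge|y|$, we can differentiate \eqref{trace} under the integrals, and this proves (i).

For (ii), notice that $\int g\,d\nu_{t\ell}=t^e\int g(t\xi)\,d\nu_\ell(\xi)$. The measure $\nu_\ell$ is tempered and carried by a closed set which does not contain $0$. Hence this expression tends to $0$, with a bound in terms of a Schwartz norm of $g$.
\end{proof}

\subsection{Discrete series and projections}

\begin{definition}
We call $m\in\widehat Z$ {\it discrete} if $d=0$ and $\fn_m^*$ is a single $N$-orbit.
\end{definition}

Since $N\ne Z$, the element $m=0$ is not discrete.

\begin{lemma}\label{invariant}
If $\fn_m^*$ is not a single $N$-orbit, there is an $N$-invariant surjection $p:\fn_m^*\to\bR$ which is continuous and open.
\end{lemma}

\begin{proof}
Take ideals $\fz=\fn_0\subset\fn_1\subset\dots\subset\fn$ with one-dimensional quotients. Let $A_j$ be the affine space of functionals on $\fn_j$ which extend $m$, and let $j$ be the first index such that $N$ is not transitive on $A_j$.

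The fibers of $A_j\to A_{j-1}$ are the orbits of a one-parameter group of translations, which commutes with $N$. The stabilizer in $N$ of a point of $A_{j-1}$ is connected, because $A_{j-1}$ is simply connected. It acts on the fiber by translations and not transitively, hence trivially. So each $N$-orbit in $A_j$ is the image of a smooth section. Fix one of them, and let $p(\ell)$ be the amount by which it must be translated in order to contain $\ell_{|_{\fn_j}}$.
\end{proof}

\begin{lemma}\label{discrete}
$G$ has discrete series if and only if some $m$ is discrete. If $m$ is discrete, the spectrum of $L$ on $P_mL^2(G)$ is discrete.
\end{lemma}

\begin{proof}
If $m$ is discrete, $P_mL^2(G)$ is quasi-equivalent to a single $\pi_\om$. By Lemma \ref{traces}, $\pi_\om$ maps $C^*(G)$ into the compact operators. So it is a direct sum of irreducible representations, and $L_{\pi_\om}$ has compact resolvent.

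Conversely, let $\pi$ be an irreducible subrepresentation of $L^2(G)$. It lies in some $P_mL^2(G)$. The center of $G$ must be compact, so $d=0$. The $G$-orbits in $\fn_m^*$ are closed, since the $N$-orbits are closed and $G/N$ is compact. By Mackey's theory \cite{Mac}, $\pi_{|_N}$ is concentrated on one of them, which must have positive measure. This orbit is then open, hence equal to $\fn_m^*$. It follows that every continuous $N$-invariant function on $\fn_m^*$ is bounded, and Lemma \ref{invariant} shows that $m$ is discrete.
\end{proof}

\begin{proposition}\label{projections}
Let $T\in C^*(G)$.
\begin{enumerate}[\rm(i)]
\item The function $\om\mapsto\|\pi_\om(T)\|$ is lower semicontinuous on $\Xi_m$.
\item If $T$ is a projection and $m$ is not discrete, then $TP_m=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the imprimitivity theorem \cite{Gr}, induction is a homeomorphism of $\widehat H$ onto the spectrum of the crossed product $C(G/H)\rtimes G$. As $G/H$ is compact, $C^*(G)$ maps into this algebra. By \cite[3.3.2, 3.3.7]{D}, the function $\rho\mapsto\|(\Ind_H^G\rho)(T)\|$ is lower semicontinuous on $\widehat H$, and for $c>0$ the set where it is at least $c$ is compact. Moreover, the Kirillov correspondence is a homeomorphism \cite{Bro}. This gives (i).

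If $T$ is a projection, the set of $\rho\in\widehat H$ of $Z$-type $m$ with $(\Ind_H^G\rho)(T)\neq0$ is both compact and open. Suppose that $\fn_m^*$ is not a single orbit. The image of this set under the function $p$ of Lemma \ref{invariant} is compact and open in $\bR$, so it is empty.

Suppose finally that $\fn_m^*=O_\ell$ and $d>0$. Let $\pi$ be an irreducible summand of $\pi_{(\ell,0)}$. The class of $\rho_\ell$ is fixed by $G$. By \cite{Mac}, $\pi$ is the tensor product of a projective extension of $\rho_\ell$ and an irreducible projective representation of the compact group $G/H$. Hence $\pi_{|_N}$ is a finite multiple of $\rho_\ell$, and $\pi(g)$ is compact for $g\in L^1(N)$.

For $f\in L^1(G)$, the operators $(\pi\otimes\chi_s)(f)$ depend continuously on $s$ in norm. They tend weakly to $0$ as $s\to\infty$, by the Riemann--Lebesgue lemma on $\bR^d$. For elements $g*f*g'$ with $g,g'\in L^1(N)$ the convergence is therefore in norm, and these elements are dense in $C^*(G)$. Thus $(\pi\otimes\chi_s)(T)$ is a norm continuous family of projections which tends to $0$. It must vanish identically.
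\end{proof}

\section{Joint eigenvalues along curves of representations}

In this section $F$ is a real bounded Borel function such that $T=F(L)$ belongs to $C^*(G)$.

\subsection{Eigencurves}
We call a family $(\pi_t)_{t\in I}$ of unitary representations, with $I$ an open interval, a {\it smooth curve} if, for every $f\in\cS(G)$, the operators $\pi_t(f)$ are of trace class and $\tr\pi_t(f)$ is smooth in $t$. The representations are not required to act on a common space.

Each $L_{\pi_t}$ then has compact resolvent. Since $T$ commutes with $e^{-L}$, the self-adjoint operator $\pi_t(T)$ preserves the eigenspaces of $L_{\pi_t}$. A {\it joint eigenvalue} of $\pi_t$ is a pair $(\la,z)$ such that $L_{\pi_t}u=\la u$ and $\pi_t(T)u=zu$ for some $u\neq0$. An {\it eigencurve} is a continuous choice $t\mapsto\big(\la(t),z(t)\big)$ of a joint eigenvalue of $\pi_t$, defined on an open subinterval of $I$.

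We need the following theorem of Bronshtein \cite{Br}; see also \cite{PR}. {\it If a monic polynomial has coefficients depending smoothly on $t\in I$, and all its roots are real for every $t$, then any continuous choice of a root is locally Lipschitz.}

\begin{lemma}\label{eigencurves}
Let $(\pi_t)_{t\in I}$ be a smooth curve.
\begin{enumerate}[\rm(i)]
\item The first component $\la$ of any eigencurve is locally Lipschitz.
\item Each joint eigenvalue of $\pi_{t_0}$ lies on an eigencurve whose domain $J\ni t_0$ has the following property: $\la$ is unbounded near any endpoint of $J$ which belongs to $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_0\in I$ and a number $b>0$ which is not an eigenvalue of $L_{\pi_{t_0}}$. Take $\psi\in C_c^\infty(\bR)$ nonnegative, equal to $1$ on an interval $[b-\eps,b+\eps]$ and vanishing on the spectrum of $L_{\pi_{t_0}}$. By Hulanicki's theorem and \eqref{calculus}, $\tr\psi(L_{\pi_t})$ is smooth. It is then less than $1$ on an interval $I_0$ around $t_0$. So $L_{\pi_t}$ has no eigenvalue in $[b-\eps,b+\eps]$ for $t\in I_0$.

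Choose $\phi_k\in C_c^\infty(\bR)$ equal to $\la^k$ on $[0,b-\eps]$ and to $0$ beyond $b+\eps$. The smooth function $\tr\phi_k(L_{\pi_t})$ is the $k$-th power sum of the eigenvalues below $b$. The case $k=0$ shows that their number $n$ is constant on $I_0$. By Newton's identities they are the roots of a monic polynomial with smooth coefficients, and (i) follows from Bronshtein's theorem.

The function $t\mapsto\tr\big(\pi_t(T')\phi_k(L_{\pi_t})\big)$ is smooth if $T'\in\cS(G)$, and on $I_0$ it is bounded by $nb^k\|T'\|$. Hence it is continuous on $I_0$ for every $T'\in C^*(G)$, in particular for the powers of $T$. Let $(\la_j,z_j)$, $1\le j\le n$, be the joint eigenvalues with $\la_j<b$. Then all the power sums $\sum_j(\la_j+iz_j)^k$ are continuous in $t$. By \cite[Ch.~II, Thm.~5.2]{K}, these $n$ joint eigenvalues can be labelled so as to form $n$ eigencurves on $I_0$.

Thus every joint eigenvalue lies on an eigencurve, which we extend to a maximal one. Suppose that its domain has an endpoint $t_1\in I$ near which $\la$ is bounded. Apply the above at $t_1$, with $b$ large. The set of limit points of the curve at $t_1$ is connected and consists of joint eigenvalues of $\pi_{t_1}$, so it is a single one. The curve can then be continued beyond $t_1$, against maximality.
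\end{proof}

\subsection{Essential limits of $F$}
Essential limits are meant with respect to Lebesgue measure.

\begin{lemma}\label{limits}
Let $J$ be an open interval, $\la:J\to\bR_+$ locally Lipschitz and $z:J\to\bR$ continuous. Assume that $z(t)=F\big(\la(t)\big)$ for a.e.\ $t$.
\begin{enumerate}[\rm(i)]
\item If $\la$ is constant on an interval, so is $z$.
\item If $\la$ is not constant on $J$, then, for every $t\in J$, $z(t)$ is the essential limit of $F$ at $\la(t)$ from at least one side.
\item $F$ has an essential limit at every interior point of $\la(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is clear. Let $D$ be the image under $\la$ of the set where $z\ne F\circ\la$. It is a null set, since $\la$ is locally Lipschitz.

Suppose that $\la(t_0)=a$ and that $\la$ takes values greater than $a$ in every neighborhood of $t_0$. The image of each neighborhood then contains an interval $(a,a+\eps)$, and therefore
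\begin{equation}\label{onesided}
\lim_{x\downarrow a,\ x\notin D}F(x)=z(t_0)\ .
\end{equation}
The same holds from the left if $\la$ takes smaller values in every neighborhood of $t_0$.

For (ii), the connected component of $t$ in its level set has an endpoint $t_0\in J$. At $t_0$ one of these two cases occurs, and $z(t_0)=z(t)$ by (i).

For (iii), after reversing $t$ if necessary, take $t'<t''$ with $\la(t')<a<\la(t'')$. Set
$$
t_2=\inf\{t>t':\la(t)>a\}\ ,\qquad t_1=\sup\{t<t_2:\la(t)<a\}\ .
$$
Then $\la=a$ on $[t_1,t_2]$. The essential limits of $F$ at $a$ from the left and from the right are $z(t_1)$ and $z(t_2)$. They are equal by (i).
\end{proof}

\section{The Riemann--Lebesgue lemma for groups of algebraic type}

Let $\Lambda_L$ be the union, over all discrete $m$, of the spectra of $L$ on $P_mL^2(G)$. As $e^{-L}\in\cS(G)$, we have $\|e^{-L}P_m\|\to0$ for $m\to\infty$. By Lemma \ref{discrete}, $\Lambda_L$ is a closed discrete set, and it is empty if $G$ has no discrete series.

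The next statement only requires $F(L)$ to be in $C^*(G)$.

\begin{proposition}\label{RL}
Let $F$ be a bounded Borel function with $F(L)\in C^*(G)$. There is $F_0\in C_0(\bR_+)$ such that $F=F_0$ Lebesgue-a.e.\ and
$$
F(L)P_m=F_0(L)P_m\qquad\text{for every $m$ which is not discrete.}
$$
\end{proposition}

\begin{proof}
Taking real and imaginary parts, we may assume that $F$ is real. Put $T=F(L)$. Call a smooth curve {\it good} if $\pi_t(T)=F(L_{\pi_t})$ for a.e.\ $t$. Lemma \ref{limits} applies to every eigencurve of a good curve.

We first construct $F_0$. Fix $a>0$. Since $\pi_{(0,0)}$ contains the trivial representation, Proposition \ref{projections}(i) shows that $\|\pi_\om(e^{-L})\|>e^{-a}$ for $\om$ near $(0,0)$ in $\Xi_0$. For these $\om$, the operator $L_{\pi_\om}$ has an eigenvalue below $a$. By Lemma \ref{traces}, \eqref{ae} and Fubini's theorem, we can choose such an $\om=(\ell,s)$, with $0\ne\ell\in\Omega_0$, so that the half-line $(\pi_{(t\ell,s)})_{t>0}$ is a good curve.

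Take an eigencurve as in Lemma \ref{eigencurves}(ii), with $\la(1)<a$. If its domain is bounded above, $\la$ is unbounded. Otherwise $e^{-\la(t)}\le\tr\pi_{(t\ell,s)}(e^{-L})$ tends to $0$, and again $\la$ is unbounded. So $a$ is interior to the range of $\la$. By Lemma \ref{limits}, $F$ has an essential limit $F_0(a)$ at $a$, and $\big(a,F_0(a)\big)$ is a joint eigenvalue of some representation.

The function $F_0$ so defined is continuous on $(0,\infty)$, and $F=F_0$ a.e.\ by Lebesgue's differentiation theorem. By Lemma \ref{ends}, $F_0$ has a limit at $0$ and vanishes at infinity. Thus $F_0\in C_0(\bR_+)$, and
$$
T_1=T-F_0(L)\in C^*(G)\ .
$$

Now fix $m$, not discrete. For $\om\in\Xi_m$, let $B(\om)$ be the set of joint eigenvalues $(\la,z)$ of $\pi_\om$ with $z\ne F_0(\la)$. The nonzero eigenvalues of the compact operator $\pi_\om(T_1)$ are the numbers $z-F_0(\la)$, with $(\la,z)\in B(\om)$.

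By Lemma \ref{limits}(i) and (ii), an eigencurve of a good curve either lies entirely on the graph of $F_0$ or is constant. In view of Lemma \ref{eigencurves}(ii), the set $B$ does not change along a good curve. Consider an open ball in $\Omega_m\times\bR^d$. For almost every pair of its points, the chord through them is a good curve, by \eqref{ae} and Fubini's theorem. Hence $B$ is a.e.\ constant on the ball, and consequently on each connected component of $\Omega_m\times\bR^d$.

A Zariski open set has finitely many components. So the spectrum of $T_1P_m$ is contained in a finite union of spectra of compact operators. If $T_1P_m\ne0$, this spectrum has a nonzero isolated point. The corresponding spectral projection is a nonzero projection in $C^*(G)$ dominated by $P_m$. This contradicts Proposition \ref{projections}(ii).
\end{proof}

\begin{corollary}\label{lebesgue}
Every $\sigma$-null set has Lebesgue measure zero.
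\end{corollary}

\begin{proof}
Let $F$ be the characteristic function of a $\sigma$-null Borel set. Then $T=0$ in the proof above. Since $\big(a,F_0(a)\big)$ is a joint eigenvalue for every $a>0$, we get $F_0=0$.
\end{proof}

\begin{proposition}\label{failure}
If $G$ has discrete series, there is a Laplacian on $G$ for which both {\rm(RL)} and {\rm(S)} fail.
\end{proposition}

\begin{proof}
Let $m$ be discrete, so that $-m$ is also discrete. Take any Laplacian $L$ and an eigenvalue $a$ of $L$ on $P_mL^2(G)$. A positive definite quadratic form $q$ on $\fz^*$ defines a Laplacian on $Z$. Adding it to $L$, we obtain a Laplacian $L'$ which equals $L+q(m')$ on $P_{m'}L^2(G)$.

The operator $L$ has countably many eigenvalues. So we can choose $q$ in such a way that $b=a+q(m)$ is not an eigenvalue of $L'$ on $P_{m'}L^2(G)$ for any $m'\ne\pm m$. Let $F$ be the characteristic function of $\{b\}$, and take $\phi\in C_c^\infty(\bR)$ with $\phi(b)=1$ and with small support. By Lemma \ref{discrete},
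$$
F(L')=\phi(L')(P_m+P_{-m})\ .
$$
This is a nonzero element of $\cS(G)$. By Corollary \ref{lebesgue}, a continuous function defining the same operator would vanish identically, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{RL}, $(F-F_0)(L)$ vanishes on $P_mL^2(G)$ unless $m$ is discrete. On the discrete components the spectral measure of $L$ is carried by $\Lambda_L$. This proves (b), and shows that (RL) holds in the absence of discrete series. The converse is Proposition \ref{failure}.
\end{proof}

\begin{remark}\label{flat}
Constant eigencurves can occur even if there is no discrete series. Take the product of two Heisenberg groups, with the sum of their sub-Laplacians. Factor out the cyclic central subgroup which restricts the central characters $(\xi_1,\xi_2)$ to those with $\xi_1+\xi_2\in\bZ$. The lowest eigenvalue $|\xi_1|+|\xi_2|$ equals $1$ on a whole segment, so $\sigma$ has an atom at $1$. The center is noncompact, and (RL) holds.
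\end{remark}

\section{Continuous multipliers with Schwartz kernels}

In this section $G$ is not assumed to be of algebraic type.

\subsection{A line of representations}
Fix a quotient $V\rtimes K$ as in Lemma \ref{structure}(i). If $L$ is split, we take one for which it has the split form. Given a unit vector $\xi\in V$, we define representations $\tau_r$, $r\in\bR$, on $L^2(K)$ by
$$
\big[\tau_r(v,k)u\big](h)=e^{ir\lan\xi,hv\ran}u(hk)\ ,
$$
and we lift them to $G$. Let $X_j$ project to $v_j+Y_j\in V\oplus\fk$, and put $a_j(h)=\lan\xi,hv_j\ran$. Then
\begin{equation}\label{pencil}
L_r:=L_{\tau_r}=-\sum_j(Y_j+ira_j)^2=A+rB+r^2Q\ .
\end{equation}
Here $A$ is a sub-Laplacian on $K$, the operator $Q=\sum_ja_j^2$ is bounded, and $B$ is $A$-bounded with relative bound $0$. In the split case $B=0$.

Let $Z_i\in\fg$ project to an orthonormal basis $(e_i)$ of $V$, and set $\Delta=-\sum_iZ_i^2$. Then $d\tau_r(\Delta)=r^2$. Moreover $\|\partial_r^n\tau_r(x)\|\le C_n(1+|x|)^n$. Hence $r\mapsto\tau_r(f)$ is a Schwartz function in operator norm for every $f\in\cS(G)$.

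For the rest of the section, $F$ is continuous and $F(L)\in\cS(G)$. By \cite[Sect.~1]{MRT} we have $\tau_r\big(F(L)\big)=F(L_r)$, so that
\begin{equation}\label{decay}
\|\partial_r^nF(L_r)\|\le C_{n,n'}(1+|r|)^{-n'}\qquad\forall\,n,n'\ge0\ .
\end{equation}

By Rellich's theorem \cite[Ch.~VII, Thm.~3.9]{K}, $L_r$ has an orthonormal basis of eigenvectors which, together with their eigenvalues, are analytic in $r\in\bR$. We call these eigenvalues the {\it branches}. If $\mu$ is a branch with eigenvector $u$, then \eqref{pencil} gives
\begin{equation}\label{speed}
|\mu'|=\big|\lan(\partial_rL_r)u,u\ran\big|\le2\|Q\|^{1/2}\sqrt\mu\ .
\end{equation}
So, on a bounded interval, only finitely many branches fall below a given level. In particular the lowest eigenvalue $\la_0(r)$ is continuous.

\begin{lemma}\label{growth}
There are $c,C,\kappa>0$ such that $c\min(r^2,r^{2/\kappa})\le\la_0(r)\le Cr^2$ for $r\ge0$.
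\end{lemma}

\begin{proof}
The upper bound follows by testing on constants. For the lower bound put $\eps=\min(1,1/r)$. Every unit vector $u$ satisfies
$$
\sum_i\|\tau_r(\eps e_i)u-u\|^2\ge c\,r^2\eps^2\ .
$$
On $V\rtimes K$ one has $|\eps e_i|\le C\eps^{1/\kappa}$, where $\kappa$ is the step of the generating system. Now apply \eqref{displacement}.
\end{proof}

\subsection{Smoothness}
Let $E$ be the set of all $a>0$ such that no branch takes the value $a$ with nonzero derivative. The next argument extends the one given in \cite[Sect.~3]{MRT} for $SE(2)$, where the lowest branch is monotone.

\begin{proof}[Proof of Theorem \ref{smooth}(a)]
For each branch $\mu$, the function $F\big(\mu(r)\big)=\lan F(L_r)u(r),u(r)\ran$ is smooth by \eqref{decay}. So $F$ is smooth near each $a>0$ which is not in $E$.

The eigenvalue $0$ of $A$ is simple. Let $\mu_0$ be the branch through it. It is even, because complex conjugation exchanges $L_r$ and $L_{-r}$. By Lemma \ref{growth}, $\mu_0''(0)>0$ and $\mu_0(r)\to\infty$ as $r\to\infty$. The first fact, with Whitney's theorem on even functions \cite{W}, shows that $F$ is smooth near $0$. The second shows that $\mu_0$ takes all positive values and that its critical values form a closed discrete set. This set contains $E$.

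Finally, for every $a>0$, the function $\mu_0-a$ changes sign, so it has a zero of some odd order $n$. Near this zero it is the $n$-th power of a local coordinate. Hence $x\mapsto F(a+x^n)$ is smooth near $0$, and $F$ is H\"older near $a$.
\end{proof}

\subsection{Norm estimates with polynomial growth}
The preceding proof gives no bounds at infinity, since the derivatives of an eigenvector depend on the gaps between eigenvalues. We avoid the gaps by writing $F$ as a quotient of two spectral densities. The positivity condition which makes these densities smooth is of the kind used in Mourre theory, cf.\ \cite{GN,JMP}.

\begin{lemma}\label{densities}
Let $S(z)=S_0+zS_1+z^2S_2$, where $S_0$ is self-adjoint with compact resolvent, $S_1$ is symmetric with $S_0$-bound $0$, and $S_2$ is bounded and self-adjoint. Let $a$ be an eigenvalue of $S_0$, $M\ge1$ and $\delta=(100M)\inv$. Assume that
$$
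S_0+S_1\ge a+1\ ,\qquad\|S_2\|\le M\ ,
$$
and that $\lan S_1u,u\ran\le M$ for all unit vectors $u\in\ker(S_0-a)$.

Let $\Phi$ be a bounded continuous function such that $t\mapsto\Phi\big(S(t)\big)$ is smooth in norm on $[-\delta,\delta]$. Then $\Phi$ is smooth near $a$ and
$$
|\Phi^{(n)}(a)|\le C_nM^{k_n}\big\|\Phi\big(S(\cdot)\big)\big\|_{C^{n+2}[-\delta,\delta]}\ ,
$$
where $C_n$ and $k_n$ depend only on $n$.
\end{lemma}

\begin{proof}
Let $z=t+iy$ with $|z|\le\delta$ and $y\ge0$. Let $|\la-a|\le1/2$ and $\eps>0$. We have
$$
\frac{S(z)-\la+i\eps}{1-z}=(S_0-\la)+\frac z{1-z}(S_0+S_1-\la)+\frac{z^2}{1-z}S_2+\frac{i\eps}{1-z}\ .
$$
The imaginary parts of $z/(1-z)$ and $z^2/(1-z)$ are $y|1-z|^{-2}$ and $y\big(|1-z|^{-2}-1\big)$. The second is at most $3\delta y$ in absolute value. So the quadratic form of the right-hand side has imaginary part at least $(y+\eps)/3$ on unit vectors. Since $S(z)$ has compact resolvent,
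\begin{equation}\label{resolvent}
\big\|\big(S(z)-\la+i\eps\big)\inv\big\|\le\frac4{y+\eps}\ .
\end{equation}
Taking adjoints, we get the analogous bound with the signs of $y$ and $\eps$ reversed.

Choose an analytic eigenvalue $\mu(t)$ of $S(t)$, with analytic unit eigenvector $u(t)$, such that $\mu(0)=a$. Put $u=u(0)$. Then $\mu'(0)=\lan S_1u,u\ran\in[1,M]$. Fix $\theta\in C_c^\infty(-\frac12,\frac12)$, nonnegative and equal to $1$ near $0$.

For a smooth vector-valued function $v$ supported in $(-\delta/2,\delta/2)$, set
$$
g_v(\zeta)=\int\big\lan\big(S(t)-\zeta\big)\inv v(t),u\big\ran\,dt\ ,\qquad\zeta\notin\bR\ .
$$
The extension
$$
\tilde v(t+iy)=\theta(y/\delta)\sum_{j=0}^{n+1}v^{(j)}(t)\frac{(iy)^j}{j!}
$$
is supported in $|z|<\delta$ and satisfies $\|\bar\partial\tilde v\|\le C_n\delta^{-n-2}\|v\|_{C^{n+2}}|y|^{n+1}$. Apply Stokes' formula in the half-plane where \eqref{resolvent}, or its adjoint version, is available. This gives
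$$
|g_v^{(n)}(\la\pm i\eps)|\le C_n\delta^{-n-2}\|v\|_{C^{n+2}}\ ,
$$
uniformly in $\eps$. Let $\mathcal E_t$ be the spectral measure of $S(t)$. By Stone's formula, the measure $\int\lan\mathcal E_t(d\la)v(t),u\ran\,dt$ has a smooth density $w_v$ on $|\la-a|<1/2$, and $w_v^{(n)}$ satisfies the same bound.

Now take $v_0(t)=\theta(t/\delta)u$ and $v_1(t)=\Phi\big(S(t)\big)v_0(t)$. Then $w_{v_1}=\Phi\,w_{v_0}$. The measure associated with $v_0$ dominates the image under $\mu$ of $\theta(t/\delta)|\lan u(t),u\ran|^2dt$. Hence
$$
w_{v_0}(a)\ge1/\mu'(0)\ge1/M\ .
$$
The estimate follows by differentiating $\Phi=w_{v_1}/w_{v_0}$ at $a$.
\end{proof}

For every $a>0$ we choose $r>0$ with $\la_0(r)=a$. By Lemma \ref{growth}, $r\ge c\sqrt a$.

\begin{proof}[Proof of Theorem \ref{smooth}(b)]
Here $L_r=A+r^2Q$. Set
$$
S(z)=A+(r^2+\eta z)Q\ ,\qquad\eta=C(1+a)^\kappa\ .
$$
If $C$ is large, Lemma \ref{growth} gives $S_0+S_1\ge a+1$. In particular $\lan Qu,u\ran>0$ for every eigenvector $u$ of $L_r$ with eigenvalue $a$. So $a\notin E$, and $F$ is smooth on $\bR_+$.

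For large $a$, apply Lemma \ref{densities} with $M=\eta(1+\|Q\|)$. For $|t|\le\delta$ we have $S(t)=L_{r(t)}$, with $r(t)=\sqrt{r^2+\eta t}\ge r/2$. The number $M$ and the derivatives of $r(t)$ grow polynomially in $a$. By \eqref{decay}, each $F^{(n)}(a)$ is rapidly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(c)]
An orthogonal change of the $X_j$ does not alter $L$. So we may assume that $Y_1,\dots,Y_p$ are linearly independent and that $Y_j=0$ for $j>p$. As $L$ is a Laplacian, the $v_j$ with $j>p$ span $V$. Therefore $W=\sum_{j>p}a_j^2$ has a positive minimum $w$, attained at some $h_0\in K$. We claim that
\begin{equation}\label{bottom}
wr^2\le\la_0(r)\le wr^2+C_0r\qquad(r\ge1)\ .
\end{equation}
The first inequality is clear. For the second, choose a real function $\varphi$ with $Y_j\varphi(h_0)=a_j(h_0)$ for $j\le p$. Test $L_r$ on $e^{-ir\varphi}\psi_r$, where $\psi_r$ is a normalized bump function of radius $r^{-1/2}$ at $h_0$. Each term with $j\le p$ contributes $O(r)$, and $r^2(W-w)=O(r)$ on the support.

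Put $\eta=C_0/w$ and $S(z)=L_{r+\eta z}$. By \eqref{bottom}, there is $r_0$ such that
\begin{equation}\label{positive}
S_0+S_1=L_{r+\eta}-\eta^2Q\ge\la_0(r)+1\qquad(r\ge r_0)\ .
\end{equation}
So a branch which equals $\la_0$ at a point $r\ge r_0$ has positive derivative there. Hence $E$ is bounded, and therefore finite. By \eqref{speed}, Lemma \ref{densities} applies for large $a$ with $M=C\sqrt a$. Together with \eqref{decay}, it shows that all the derivatives of $F$ are rapidly decreasing.

It remains to show that the set $E$ attached to $L+\beta\Delta$ is empty for all but finitely many $\beta\ge0$. The branches of this operator are the functions $\mu(r)+\beta r^2$, with $\mu$ a branch of $L$. Given $a>0$, let
$$
r_1=\inf\{r>0:\la_0(r)+\beta r^2>a\}\ .
$$
By analyticity, one branch $\mu$ coincides with $\la_0$ on a left neighborhood of $r_1$. Since $\mu\ge\la_0$ everywhere, $\mu(r)+\beta r^2-a$ has a zero of odd order at $r_1$. If $a\in E$, the order is at least $3$. Then $r_1<r_0$ by \eqref{positive}, and
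$$
\mu'(r_1)/r_1=\mu''(r_1)=-2\beta\ .
$$
This says that $r_1$ is a critical point of $\mu'(r)/r$, with critical value $-2\beta$.

Only finitely many branches meet $\la_0$ on $[0,r_0]$. For the even branch $\mu_0$, the function $\mu_0'(r)/r$ is analytic on $[0,r_0]$. The other branches meet $\la_0$ only outside a neighborhood of $0$. An analytic function has finitely many critical values on a compact interval, so there are finitely many possibilities for $\beta$.
\end{proof}

\section{Schwartz correspondence for sub-Laplacians}

We can now put the two parts together.

\begin{theorem}\label{correspondence}
Let $G$ be a noncompact group of algebraic type.
\begin{enumerate}[\rm(i)]
\item If $G$ is solvable, {\rm(S)} holds for every sub-Laplacian if and only if $G$ has no discrete series.
\item If $G$ has no discrete series, {\rm(S)} holds for every split sub-Laplacian. For every Laplacian $L$, it holds for $L+\beta\Delta$ for all but finitely many $\beta\ge0$.
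\end{enumerate}
There is no discrete series if the center of $G$ is noncompact, or if the nilradical is simply connected.
\end{theorem}

\begin{proof}
Suppose that $G$ has no discrete series and that $\cK F\in\cS(G)$. By Theorem \ref{main}, $F$ can be replaced by a continuous function. Then (ii) follows from Theorem \ref{smooth}. If $G$ is solvable, (S$'$) holds for all sub-Laplacians by \cite{MRT}. With Proposition \ref{failure}, this gives (i).

A group with discrete series has compact center. If $N$ is simply connected, then $\widehat Z=\{0\}$, and Lemma \ref{discrete} applies.
\end{proof}

We close with the topological form of the correspondence. Let $\cS_L(G)$ be the space of Schwartz functions on $G$ which are kernels of bounded Borel functions of $L$.

\begin{corollary}
Let $G$ have no discrete series, and let $L$ be one of the operators for which Theorem \ref{correspondence} gives {\rm(S)}; for instance, any sub-Laplacian on a simply connected nilpotent group. Then $\cK$ is an isomorphism of Fr\'echet algebras from $\cS(\bR_+)$ onto $\cS_L(G)$.
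\end{corollary}

\begin{proof}
Convergence in $\cS(G)$ implies convergence in operator norm, and the bounded Borel functions of $L$ form a norm closed algebra. So $\cS_L(G)$ is closed in $\cS(G)$. The map $\cK$ is continuous by Hulanicki's theorem, injective by Corollary \ref{lebesgue} and surjective by (S). Its inverse is continuous by the open mapping theorem.
\end{proof}

\end{document}
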